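\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of positivity in rank 3]{A short proof of positivity for cluster algebras of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the cluster variables of a skew-symmetric coefficient-free cluster algebra of rank 3 have positive Laurent expansions. The argument works in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} devised cluster algebras as an algebraic setting for canonical bases and total positivity. Such an algebra is generated, inside a field of rational functions in $r$ variables, by its \emph{cluster variables}, which come in overlapping $r$-tuples called \emph{clusters}. One passes from a cluster to the next by a \emph{mutation}, a substitution that is read off from a skew-symmetric integer matrix.

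Every cluster variable is a Laurent polynomial in every cluster, and the \emph{positivity conjecture} of \cite{FZ} says that these polynomials have no negative coefficients. The difficulty is that a mutation involves a division. The conjecture is now a theorem, and the following proofs apply in rank 3.
\begin{itemize}
\item \emph{Reduction to rank 2 mutation sequences.} Lee and Schiffler \cite{LS3} settled the non-acyclic algebras of rank 3 by means of explicit expansion formulas. For the acyclic ones they quote a theorem of Kimura and Qin \cite{KQ}, which rests on perverse sheaves. They later extended their computation to all ranks \cite{LS}. Tang \cite{T} has a much shorter treatment of the non-acyclic rank 3 case, even for quantum cluster algebras, but takes positivity in the acyclic case and in rank 2 as input.
\item \emph{Scattering diagrams.} Gross, Hacking, Keel and Kontsevich \cite{GHKK} construct a scattering diagram, prove that it is positive and invariant under mutation, define theta functions by counting broken lines in it, and show that cluster variables are theta functions. See \cite{N} for a detailed account and \cite{BLM} for a generalization.
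\item \emph{Other methods.} Davison \cite{D} uses mixed Hodge structures, and Li and Pan \cite{LP} use a recursion on Newton polytopes.
\end{itemize}

The purpose of this paper is a short proof of the main theorem of \cite{LS3}.

\begin{theorem}\label{main}
Let $\mathcal A$ be a skew-symmetric coefficient-free cluster algebra of rank $3$. Every cluster variable of $\mathcal A$ is a Laurent polynomial with nonnegative integer coefficients in every cluster of $\mathcal A$.
\end{theorem}

We add one vertex to the quiver and attach to the enlarged quiver a single element $g$ of a group of formal power series. The Laurent coefficients of the cluster variable turn out to be exponents in factorizations of $g$. These exponents are computed by repeatedly sorting words, and sorting never produces a negative exponent.

The only result used without proof is the Baker--Campbell--Hausdorff formula. Acyclic and non-acyclic algebras are treated together, and neither rank 2 positivity nor the Laurent phenomenon is assumed.

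The closest earlier proof is that of \cite{GHKK}, in the form given by Nakanishi \cite{N}, and our tools come from the same circle of ideas.
\begin{itemize}
\item The group, its factorizations, the definition of $g$ and the ``attractor flow'' of Section \ref{sect flow} are due to Kontsevich and Soibelman \cite{KS}. The element $g$ encodes the scattering diagram of \cite{GHKK}.
\item Theorem \ref{thm exponents} and Lemma \ref{lem mutation} are forms of \cite[Theorems 1.13 and 1.24]{GHKK}, for which we give short direct proofs. For the second, compare also \cite{M}.
\item Sorting by the pentagon relation is Nakanishi's ordering lemma \cite[Part III]{N}. The rescaling in its proof is the change of lattice of \cite{GPS,GHKK}.
\item The additional vertex is the framing familiar from Donaldson--Thomas theory, see \cite{Nag,Br}.
\end{itemize}
The simplification comes from working with the one framed element $g$ throughout. No diagram of walls has to be built or perturbed. Moreover, the whole passage from walls to cluster variables disappears: we need no broken lines, no theta functions, no theorems on their change of endpoint or their mutation, no cluster chambers and no principal coefficients.

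Section \ref{sect 2} contains the definitions and introduces $g$. The sorting theorem, which is a statement in rank 2, is proved in Section \ref{sect rank 2}. We prove Theorem \ref{main} in Section \ref{sect rank 3} and follow the argument through an example in Section \ref{sect example}.

\section{Cluster algebras}\label{sect 2}

This section fixes our notation for seeds and for the group attached to an exchange matrix.

\subsection{Seeds and mutations}
Write $[a]_+=\max(a,0)$. A \emph{seed} of rank $r$ consists of a skew-symmetric integer $r\times r$ matrix $B=(b_{ij})$ and a \emph{cluster} $(x_1,\dots,x_r)$, that is, a free generating set of a field of rational functions over $\QQ$. The \emph{mutation} in direction $k$ replaces $B$ by the matrix with entries
\begin{equation}\label{eq matrix}
b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
b_{ij}+b_{ik}[b_{kj}]_++[b_{ki}]_+b_{kj}&\text{otherwise,}\end{cases}
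\end{equation}
keeps $x_i$ for $i\ne k$, and replaces $x_k$ by the element $x_k'$ with
\begin{equation}\label{eq exchange}
x_kx_k'=\prod_{i=1}^r x_i^{[b_{ik}]_+}+\prod_{i=1}^r x_i^{[b_{ki}]_+}.
\end{equation}
The seeds of a \emph{skew-symmetric coefficient-free cluster algebra} are those obtained from a given one by sequences of mutations. The members of their clusters are the \emph{cluster variables}, and they generate the algebra. Since mutations are involutions, any two of these seeds are joined by a sequence of mutations.

\subsection{The group of a skew-symmetric matrix}
Let $(b_{ij})$ be a skew-symmetric integer matrix of any finite size. Let $N$ be the lattice with basis $(e_i)$ and bilinear form $\pair{e_i}{e_j}=b_{ij}$. For $n=\sum n_ie_i$, put $y^n=\prod y_i^{n_i}$ and call $|n|=\sum n_i$ the \emph{degree} of $n$. Let $N^+$ be the set of nonzero $n$ with all $n_i\ge0$.

The power series $f=\sum_{n\in N^+}f_ny^n$ with rational coefficients form a Lie algebra with bracket
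\[[y^a,y^b]=\pair ab\,y^{a+b}.\]
The Baker--Campbell--Hausdorff (BCH) formula makes the set of symbols $\exp f$ into a group $G$. For $g\in G$ and $n\in N$, we denote by $g[n]$ the coefficient of $y^n$ in $\log g$. The \emph{support} of $g$ is the set of all $n$ with $g[n]\neq0$.

We write $g\equiv_d h$ if $g[n]=h[n]$ for $|n|\le d$. This is congruence modulo a normal subgroup, and elements supported in degrees at least $d$ are central in the quotient.

If $S\subset N$ is closed under addition, the elements supported in $S$ form a subgroup $G_S$. All terms of the BCH formula after the first two are brackets. Therefore, if $\pair ab=0$ for all $a,b\in S\cap N^+$ with $a+b=n$, then
\begin{equation}\label{eq add}
(gh)[n]=g[n]+h[n]\qquad\text{for all } g,h\in G_S .
\end{equation}
Let $n^*$ be the linear form $\pair{\,\cdot\,}{n}$. Then \eqref{eq add} always holds for $S=\ker n^*$, because $a+b=n$ implies $\pair ab=\pair an$.

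The bracket with $f$ is a derivation of the power series ring $\QQ[[y]]$. Thus $G$ acts on this ring by automorphisms, and $\log(ghg^{-1})=g(\log h)$. If the form is nondegenerate then the action is faithful, as one sees from the lowest terms of $\log g$.

For $n\in N^+$ and $c\in\QQ$, define
\[E_n^c=\exp\Big(c\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}\,y^{jn}\Big),\qquad E_n=E_n^1 .\]
Since $[\log E_n,y^a]=\pair na\, y^a\log(1+y^n)$, we have
\begin{equation}\label{eq action}
E_n^c(y^a)=y^a(1+y^n)^{c\pair na}.
\end{equation}

\begin{lemma}\label{lem factor}
Let $g\in G_S$, and let $\theta,\eta\colon N\to\RR$ be linear forms.
\begin{itemize}
\item[(a)] For any total order on $S\cap N^+$, there is a unique way to write $g$ as an ordered product $\prod_{n\in S\cap N^+}E_n^{c_n}$.
\item[(b)] There is a unique factorization $g=g_+\,g_\theta\,g_-$ whose factors are supported where $\theta>0$, $\theta=0$ and $\theta<0$, respectively. All three factors lie in $G_S$.
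\item[(c)] If $\theta(n)=0$, then $g_\theta[n]-g[n]$ is a linear combination, with coefficients independent of $g$, of products $g[a_1]\cdots g[a_p]$, where $p\ge2$, $a_j\in N^+$ and $a_1+\dots+a_p=n$.
\item[(d)] For each $d$, we have $g_{\theta+\varepsilon\eta}\equiv_d(g_\theta)_\eta$ for all sufficiently small $\varepsilon>0$.
\end{itemize}
The uniqueness in \textup{(a)} and \textup{(b)} also holds modulo $\equiv_d$, and then only vectors of degree at most $d$ play a role.
\end{lemma}

\begin{proof}
The equations to be solved in (a) say that $g[n]$ equals $c_n$ plus an expression in the $c_a$ with $|a|<|n|$. They have a unique solution, degree by degree.

In (b), take $f=\log g_++\log g_\theta+\log g_-$ as the unknown. By the BCH formula, the equations say that $g[n]$ equals $f_n$ plus a combination of products $f_{a_1}\cdots f_{a_p}$ with $p\ge2$ and $\sum a_j=n$. Solving them degree by degree gives (b), (c) and the last assertion.

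For small $\varepsilon>0$, the sign of $\theta+\varepsilon\eta$ on a vector of $N^+$ of degree at most $d$ is that of $\theta$, unless $\theta$ vanishes there, in which case it is that of $\eta$. So (d) follows from uniqueness, after factoring $g_\theta$ with respect to $\eta$.
\end{proof}

\begin{definition}\label{def scattering}
For $g\in G$ and $n\in N$, let $A_n(g)=g_{n^*}[n]$. The \emph{scattering element} of the basis $(e_i)$ is the element $g\in G$ such that
\[A_n(g)=\sum_i E_{e_i}[n]\qquad\text{for all } n .\]
\end{definition}

By Lemma \ref{lem factor}(c), these conditions determine the numbers $g[n]$ by recursion on $|n|$. Hence the scattering element exists and is unique.

\section{Rank 2 computations}\label{sect rank 2}

In this section, $P\subset N$ is a sublattice of rank 2 on which the form is not zero.

\subsection{Sorting words}
The rays of $P\cap N^+$ lie in an open half-plane, so the sign of the form orders them totally. A product of elements $E_n^c$ with $n\in P\cap N^+$ is called \emph{sorted} if $\pair uv\le0$ whenever a power of $E_u$ stands to the left of a power of $E_v$. It is called \emph{antisorted} if instead $\pair uv\ge 0$ for all such pairs. Factors on the same ray commute. Thus, by Lemma \ref{lem factor}(a), each element of $G_P$ has well-defined \emph{sorted exponents} and \emph{antisorted exponents}.

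\begin{definition}
A \emph{letter} is an element $E_n^c$ such that $c\ge0$ and $c\pair na\in\ZZ$ for all $a\in N$. Its degree is $|n|$. A \emph{word} is a finite product of letters.
\end{definition}

\begin{theorem}\label{thm sort}
Let $w$ be a word whose letters lie in $G_P$, and let $c_n$ be its sorted exponents. Then every $E_n^{c_n}$ is a letter.
\end{theorem}

\subsection{Two preliminary lemmas}
The first lemma reduces the theorem to the inequality $c_n\ge0$.

\begin{lemma}\label{lem integral}
In Theorem \ref{thm sort}, we have $c_n\pair na\in\ZZ$ for all $a\in N$.
\end{lemma}

\begin{proof}
Assume this for $|n|<d$, and let $w'$ be the sorted product of the $E_n^{c_n}$ with $|n|<d$. By \eqref{eq action}, the element $(w')^{-1}w$ preserves $\ZZ[[y]]$. It is congruent modulo $\equiv_d$ to $\exp\sum_{|n|=d}c_ny^n$, so it sends $y_i$ to
\[y_i\Big(1+\sum_{|n|=d}c_n\pair n{e_i}\,y^n+\text{terms of higher degree}\Big).\]
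Hence $c_n\pair n{e_i}\in\ZZ$ for $|n|=d$ and all $i$.
\end{proof}

\begin{lemma}[Pentagon relation]\label{lem pentagon}
If $N=\ZZ^2$ and $\pair{e_1}{e_2}=1$, then
\[E_{e_1}E_{e_2}=E_{e_2}E_{e_1+e_2}E_{e_1}.\]
\end{lemma}

\begin{proof}
By \eqref{eq action}, both sides send $y_1$ to $y_1/(1+y_2+y_1y_2)$ and $y_2$ to $y_2(1+y_1)$, and the action is faithful.
\end{proof}

\subsection{Proof of Theorem \ref{thm sort}}
Consider two letters $E_u^\sigma$ and $E_v^\tau$ with $\pair uv>0$. Their product is supported in the semigroup generated by $u$ and $v$, and \eqref{eq add} applies on the two boundary rays of this semigroup. Its sorted form is therefore
\begin{equation}\label{eq swap}
E_u^\sigma E_v^\tau=E_v^\tau\,\Big(\prod_{i,j\ge1}E_{iu+jv}^{c_{ij}}\Big)\,E_u^\sigma .
\end{equation}

\emph{Step 1: a sorting procedure.}
Fix $d$ and a word, and delete the letters of degree greater than $d$. If the word is not sorted, it contains two adjacent letters as on the left of \eqref{eq swap}. Replace them by the right side, omitting the factors of degree greater than $d$, and repeat. As long as the inserted exponents $c_{ij}$ are nonnegative, Lemma \ref{lem integral} shows that each exchange produces a word, and this word is congruent to the original one modulo $\equiv_d$.

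The procedure cannot run forever. Indeed, let $I_m$ be the number of pairs of letters, adjacent or not, that stand in the wrong order and whose degrees add up to $m$. An exchange with $|u|+|v|=m$ removes one such pair. The letters it inserts have degree at least $m$, so they affect only the $I_{m'}$ with $m'>m$. Hence $(I_2,\dots,I_{2d})$ decreases lexicographically.

Consequently, if all inserted exponents are nonnegative, we arrive at a sorted word, and the sorted exponents of the original word are nonnegative up to degree $d$. It thus suffices to prove the following claim.

\emph{Step 2: in \eqref{eq swap} we always have $c_{ij}\ge0$.}
We use induction on $d=i+j$, for all lattices and all pairs of letters at once.

Let $\ell=\pair uv$. By the definition of a letter, $p=\sigma\ell$ and $q=\tau\ell$ are nonnegative integers. The map $y_1^iy_2^j\mapsto y^{iu+jv}/\ell$ is a homomorphism from the Lie algebra of the lattice $\ZZ^2$ of Lemma \ref{lem pentagon} to that of $N$. On the groups, it sends $E_{ie_1+je_2}^c$ to $E_{iu+jv}^{c/\ell}$. In particular it preserves sorted products and sends $E_{e_1}^pE_{e_2}^q$ to $E_u^\sigma E_v^\tau$. So it is enough to show that the sorted exponents of $E_{e_1}^pE_{e_2}^q$ in $\ZZ^2$ are nonnegative up to degree $d$.

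Apply Step 1 to this element, written as a word of $p+q$ letters with exponent $1$. No letter of degree 1 is ever inserted, so every exchange of two letters of degree 1 is the pentagon relation. Any other exchange involves vectors $u',v'$ with $|u'|+|v'|\ge3$. The factors it inserts then satisfy
\[i'+j'<|i'u'+j'v'|\le d,\]
and their exponents are nonnegative by induction. \qed

\section{Rank 3}\label{sect rank 3}

\subsection{Positivity}
Theorem \ref{main} is the case $r=3$ of the next statement. We keep the letter $r$, since its value is never used.

\begin{theorem}\label{thm positivity}
Let $z$ be a cluster variable and $t$ a seed of a skew-symmetric coefficient-free cluster algebra of rank $r$. Then $z$ is a Laurent polynomial with nonnegative integer coefficients in the cluster of $t$.
\end{theorem}

Choose a seed $t_0$ containing $z$, numbered so that $z$ is its first variable. Enlarge its matrix by a row and a column with index $0$, where $b_{10}=-b_{01}=1$ and the other new entries are zero. Carry the enlarged matrix, by the rule \eqref{eq matrix}, along a sequence of mutations from $t_0$ to $t$. No mutation is performed at $0$, and the clusters are unchanged.

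Let $N=\ZZ e_0\oplus\dots\oplus\ZZ e_r$ be the lattice of the enlarged matrix at $t$, and let $g$ be its scattering element. Lemma \ref{lem factor}(b), for the form $n\mapsto-n_0$, gives a unique factorization $g=g^\circ g^\bullet$ in which $g^\circ$ is supported where $n_0=0$ and $g^\bullet$ where $n_0>0$. With $(x_1,\dots,x_r)$ the cluster of $t$, put
\[Z_t=\sum_{n\,:\,n_0=1}g^\bullet[n]\,y^n\qquad\text{and}\qquad \pi_t(y^n)=\prod_{i=1}^r x_i^{\pair{e_i}n}.\]
The map $\pi_t$ extends to a ring homomorphism on Laurent polynomials. We shall deduce Theorem \ref{thm positivity} from the following two results.

\begin{theorem}\label{thm formula}
The series $Z_t$ is a polynomial with integer coefficients, and $z=\pi_t(Z_t)$.
\end{theorem}

Call a linear form $\theta\colon N\to\RR$ \emph{generic for} $n\in N^+$ if $\ker\theta=N\cap\QQ n$. In this case $g_\theta$ is a product of commuting factors $E_a^{c(a,\theta)}$, where $a$ runs over $N^+\cap\QQ n$.

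\begin{theorem}\label{thm exponents}
If $\theta$ is generic for $n$, then $E_n^{c(n,\theta)}$ is a letter. In particular, $c(n,\theta)\ge0$.
\end{theorem}

\subsection{Proof of positivity}\label{sect proof}
By Theorem \ref{thm formula}, we must show that $g^\bullet[n]\ge0$ for every $n\in N^+$ with $n_0=1$. Choose positive numbers $\theta(e_1),\dots,\theta(e_r)$ that are linearly independent over $\QQ$, and determine $\theta(e_0)$ by $\theta(n)=0$. Then $\theta$ is generic for $n$.

Since $\theta$ is positive on the support of $g^\circ$, we have $g_\theta=(g^\bullet)_\theta$. The vector $n$ is not a sum of two vectors with positive $0$-th coordinate, so \eqref{eq add} applies to the three factors of $g^\bullet$ and gives $g^\bullet[n]=g_\theta[n]$. As $n$ is primitive, this number is $c(n,\theta)$, which is nonnegative by Theorem \ref{thm exponents}. \qed

\subsection{Proof of Theorem \ref{thm formula}}
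We first determine how the scattering element mutates. Fix an index $k$ and put
\[\alpha(n)=\sum_i[b_{ki}]_+n_i,\qquad \beta(n)=\sum_i[-b_{ki}]_+n_i,\]
\[H=\{n\in N\setminus\ZZ e_k : n_i\ge0\text{ for all } i\ne k\}.\]
By a \emph{line} we mean a coset $L=n+\ZZ e_k$ contained in $H$. The functions $\alpha$ and $\beta$ are constant on each line, and $\pair{e_k}n=\alpha(n)-\beta(n)$. The vectors
\[e_k'=-e_k,\qquad e_i'=e_i+[b_{ki}]_+e_k\quad(i\neq k)\]
form a basis of $N$, and $\pair{e'_i}{e'_j}=b'_{ij}$ by \eqref{eq matrix}. The coordinates of $n$ in this basis are $n_k'=\alpha(n)-n_k$ and $n_i'=n_i$ for $i\ne k$. Let $G'$ be the group of this basis, written with the same symbols $y^n$.

\begin{lemma}\label{lem mutation}
Let $g$ be the scattering element of $(e_i)$, and define $h,\tilde h\in G$ by $g=hE_{e_k}=E_{e_k}\tilde h$.
\begin{itemize}
\item[(a)] The elements $h$ and $\tilde h$ are supported, respectively, in the semigroups
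\[S=\{n\in H: 0\le n_k\le\alpha(n)\},\qquad \tilde S=\{n\in H: 0\le n_k\le\beta(n)\}.\]
In particular, $h$ lies in the common subgroup $G_S$ of $G$ and $G'$.
\item[(b)] The scattering element of $(e_i')$ is $g'=E_{-e_k}h$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=je_k$, formula \eqref{eq add} holds on all of $G$. Hence $g[n]=A_n(g)=E_{e_k}[n]$, and $h[n]=\tilde h[n]=0$. So $h$ and $\tilde h$ are supported in $H$. For a line $L$, write $h[L]=\sum_{n\in L}h[n]y^n$. From $h=E_{e_k}\tilde hE_{e_k}^{-1}$ and \eqref{eq action} we get
\begin{equation}\label{eq line}
h[L]=\tilde h[L]\,(1+y_k)^{\alpha-\beta}.
\end{equation}
Moreover, for $n\in H$,
\begin{equation}\label{eq A}
A_n(g)=\begin{cases}A_n(h)&\text{if }\pair{e_k}n\le0,\\ A_n(\tilde h)&\text{if }\pair{e_k}n\ge0.\end{cases}
\end{equation}
Indeed, if the inequality is strict, then $E_{e_k}$ is absorbed by an outer factor in the factorization with respect to $n^*$. If $\pair{e_k}n=0$, then conjugation by $E_{e_k}$ preserves the three support conditions of that factorization. Thus $g_{n^*}=h_{n^*}E_{e_k}=E_{e_k}\tilde h_{n^*}$, and we apply \eqref{eq add} to $\ker n^*$.

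(a) We treat the lines by induction on $\sum_{i\neq k}n_i$. Let $L$ be a line on which $\alpha\le\beta$, and let $n\in L$ with $n_k>\alpha$. Then $n$ is not a multiple of a basis vector, so $A_n(h)=A_n(g)=0$. Suppose that $h[a_1]\cdots h[a_p]\ne0$ with $p\ge2$ and $\sum a_j=n$. All $a_j$ lie in $H$, hence in $S$ by induction, and this contradicts $n\notin S$. Lemma \ref{lem factor}(c) now yields $h[n]=A_n(h)=0$.

Thus $h[L]$ has degree at most $\alpha$ in $y_k$, and $\tilde h[L]=h[L](1+y_k)^{\beta-\alpha}$ has degree at most $\beta$. If $\alpha\ge\beta$, the same argument applies with $(h,\alpha)$ and $(\tilde h,\beta)$ interchanged.

(b) The linear automorphism $T(n)=n+\pair{e_k}ne_k$ preserves the form, and the new $k$-th coordinate of $T(n)$ is $\beta(n)-n_k$. By (a), replacing each $y^n$ by $y^{T(n)}$ therefore turns $\tilde h$ into an element $T\tilde h$ of $G'$, and $A_{T(n)}(T\tilde h)=A_n(\tilde h)$.

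Since $h[L]$ and $\tilde h[L]$ are polynomials, \eqref{eq line} is an identity of rational functions, and we may rewrite it as
\[(T\tilde h)[L]=\tilde h[L]\,y_k^{\alpha-\beta}=h[L]\,(1+y_k^{-1})^{\beta-\alpha}.\]
By \eqref{eq action}, this says that $T\tilde h=E_{-e_k}hE_{-e_k}^{-1}$. Hence
\[g'=(T\tilde h)\,E_{e_k'}=E_{e_k'}\,h .\]
The proof of \eqref{eq A} used only a pair of factorizations of this shape, with $h$ and $\tilde h$ supported in $H$. So it applies to $g'$ as well, and for $n\in H$ we obtain
\begin{align*}
A_n(g')&=A_n(h)=A_n(g)&&\text{if }\pair{e_k}n\le0,\\
A_{T(n)}(g')&=A_{T(n)}(T\tilde h)=A_n(g)&&\text{if }\pair{e_k}n\ge0.
\end{align*}
The map $n\mapsto n+[\pair{e_k}n]_+e_k$ is a bijection of $H$ that takes $je_i$ to $je_i'$ for $i\ne k$ and $j\ge1$. Therefore $g'$ satisfies Definition \ref{def scattering} on $H$. The remaining vectors to be checked are $n=je_k'$, and for these $A_n(g')=g'[n]=E_{e_k'}[n]$ by \eqref{eq add}.
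\end{proof}

We now prove Theorem \ref{thm formula} by induction on the number of mutations from $t_0$ to $t$. At $t_0$, apply Lemma \ref{lem mutation}(a) with $k=0$. All $b_{0i}$ are nonpositive, so $\alpha=0$ and $h$ is supported where $n_0=0$. Thus $g^\bullet=E_{e_0}$ and $Z_{t_0}=y_0$, and indeed $\pi_{t_0}(y_0)=z$.

Suppose that the theorem holds at $t$, and let $t'$ be the mutation of $t$ in a direction $k\neq0$. We identify the lattice of $t'$ with $N$ by means of the basis $(e_i')$, which leaves the coordinate $n_0$ unchanged. By Lemma \ref{lem mutation},
\[g^\bullet=\tilde h^\bullet\qquad\text{and}\qquad (g')^\bullet=h^\bullet=E_{e_k}\tilde h^\bullet E_{e_k}^{-1}.\]
Hence the parts of $Z_t$ and $Z_{t'}$ on a line $L=n+\ZZ e_k$ are related by
\begin{equation}\label{eq Z}
Z_{t'}[L]=Z_t[L]\,(1+y_k)^{m},\qquad\text{where } m=\pair{e_k}n .
\end{equation}
So $Z_{t'}$ has integer coefficients and meets only finitely many lines. It is supported in $S$, because $h^\bullet\in G_S$, and therefore it is a polynomial.

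Finally, the exchange relation \eqref{eq exchange} reads $x_kx_k'=(1+\pi_t(y_k))\prod_{i=1}^r x_i^{[b_{ki}]_+}$. It gives
\[\pi_{t'}(y^n)=(x_k')^{-m}\prod_{i\ne0,k}x_i^{\pair{e_i}n+m[b_{ki}]_+}=\pi_t(y^n)\,(1+\pi_t(y_k))^{-m}.\]
In particular, $\pi_{t'}$ and $\pi_t$ agree on $y_k=y^{e_k}$. Together with \eqref{eq Z}, this shows that $\pi_{t'}(Z_{t'}[L])=\pi_t(Z_t[L])$ for every line. Summing over the lines, we get $\pi_{t'}(Z_{t'})=z$. \qed

\subsection{Proof of Theorem \ref{thm exponents}}\label{sect flow}
We argue by induction on $d=|n|$. Consider the forms
\[\theta_s=\theta+s\,n^*\qquad(s\ge0),\]
all of which vanish on $n$. Call $s$ \emph{critical} if $\theta_s$ vanishes on some $a\in N^+\setminus\QQ n$ with $|a|\le d$. Since $\theta$ is generic, there are finitely many critical values, and $0$ is not one of them.

If $s$ is not critical, then $g_{\theta_s}$ is congruent modulo $\equiv_d$ to a product of powers of the $E_a$ with $a\in N^+\cap\QQ n$. Let $c(s)$ be the exponent of $E_n$ in this product. By Lemma \ref{lem factor}, the function $c(s)$ is constant on every interval without critical values. Since $c(0)=c(n,\theta)$, it suffices to prove two things: that $c(s)\in\{0,1\}$ for large $s$, and that $c(s)$ grows by the exponent of a letter whenever $s$ decreases through a critical value.

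\emph{Large $s$.}
Lemma \ref{lem factor}(d) gives $g_{\theta_s}=g_{n^*+\theta/s}\equiv_d(g_{n^*})_\theta$. If $a\in N^+\cap\QQ n$, then $a^*$ is a positive multiple of $n^*$, and \eqref{eq add} for $\ker a^*$ shows that
\[(g_{n^*})_\theta[a]=g_{n^*}[a]=A_a(g).\]
By Definition \ref{def scattering}, the element $(g_{n^*})_\theta$ is therefore $E_{e_i}$ if $n$ is a multiple of some $e_i$, and $1$ otherwise. So $c(s)\in\{0,1\}$.

\emph{Critical $s$.}
The lattice $P=\ker\theta_s$ has rank at least 2, whereas $P\cap\ker n^*=\ker\theta$ has rank 1. Thus $P$ has rank exactly 2, and the form is not zero on it. Let $p_a$ be the antisorted and $q_a$ the sorted exponents of $w=g_{\theta_s}\in G_P$.

In the antisorted product, $a^*$ is positive to the left of the ray of $a$ and negative to the right of it. The factors on this ray therefore multiply to $w_{a^*}$. In the sorted product they multiply to $w_{-a^*}$. By Lemma \ref{lem factor}(d), for small $\varepsilon>0$,
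\[p_n=c(s+\varepsilon),\qquad q_n=c(s-\varepsilon),\qquad p_a=c(a,\theta_s+\varepsilon a^*)\quad\text{for }|a|<d.\]
In the last equation, $\varepsilon$ is chosen so that $\theta_s+\varepsilon a^*$ is generic for $a$. This excludes only countably many values, because $P\cap\ker a^*=N\cap\QQ a$.

By induction, the antisorted product $w'$ of the $E_a^{p_a}$ with $|a|<d$ is a word. Factors of degree $d$ are central modulo $\equiv_d$, so
\[w\equiv_d w'\prod_{|a|=d}E_a^{p_a},\]
and the sorted exponent of $E_n$ in $w'$ is $q_n-p_n=c(s-\varepsilon)-c(s+\varepsilon)$. By Theorem \ref{thm sort}, this is the exponent of a letter. \qed

\medskip
Theorems \ref{thm positivity} and \ref{main} are now proved.

\section{Example}\label{sect example}

\begin{example}
Let $t_0$ be a seed with $b_{12}=b_{23}=b_{31}=2$, so that the cluster algebra is not acyclic. Let $z$ be its first variable, and let $t$ be obtained from $t_0$ by mutating at $1$ and then at $2$. The enlarged matrix at $t$ has
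\[b_{12}=b_{23}=b_{31}=2,\qquad b_{10}=-1,\quad b_{20}=0,\quad b_{30}=2.\]
Two applications of \eqref{eq Z} give $Z_t=y_0+y_0y_1(1+y_2)^2$ in the basis of $t$. The map $\pi_t$ sends $y_0,y_1,y_2$ to $x_3^2/x_1$, $x_3^2/x_2^2$, $x_1^2/x_3^2$, and so
\[z=\frac{x_2^2x_3^2+(x_1^2+x_3^2)^2}{x_1x_2^2}.\]

Let us see how the proof of positivity accounts for the coefficient $2$ of $y^n$, where $n=e_0+e_1+e_2$. Take $\theta$ as in Section \ref{sect proof}, with $\theta(e_1)=\lambda$ and $\theta(e_2)=\mu$. The values of $\theta_s$ on $e_0,e_1,e_2$ are
\[s-\lambda-\mu,\qquad \lambda+s,\qquad \mu-2s .\]
We have $c(s)=0$ for large $s$. A jump requires $n$ to be a sum of two vectors of $N^+\cap\ker\theta_s$, and this happens twice.

At $s=\lambda+\mu$, the two vectors are $e_0$ and $a=e_1+e_2$. On $e_1$ and $e_2$, the form $\theta_s$ has the same signs as $a^*$. Hence $p_a=0$, and there is no jump.

At $s=\mu/2$, the two vectors are $u=e_0+e_1$ and $e_2$. On $e_0$ and $e_1$, the signs of $\theta_s$ are opposite to those of $u^*$, and the pentagon relation gives $p_u=1$. Since $\pair u{e_2}=2$, sorting yields
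\[E_uE_{e_2}\equiv_3E_{e_2}\,E_n^2\,E_u .\]
Thus $c(s)$ jumps by $2$, and $c(n,\theta)=2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Br} T. Bridgeland, Scattering diagrams, Hall algebras and stability conditions, {\em Algebr. Geom.\/} {\bf 4} (2017), 523--561.

\bibitem{BLM} A. Burcroff, K. Lee and L. Mou, Positivity of generalized cluster scattering diagrams, arXiv:2503.03719.

\bibitem{D} B. Davison, Positivity for quantum cluster algebras, {\em Ann. of Math.\/} {\bf 187} (2018), 157--219.

\bibitem{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, {\em J. Amer. Math. Soc.\/} {\bf 15} (2002), 497--529.

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical bases for cluster algebras, {\em J. Amer. Math. Soc.\/} {\bf 31} (2018), 497--608.

\bibitem{GPS} M. Gross, R. Pandharipande and B. Siebert, The tropical vertex, {\em Duke Math. J.\/} {\bf 153} (2010), 297--362.

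\bibitem{KQ} Y. Kimura and F. Qin, Graded quiver varieties, quantum cluster algebras and dual canonical basis, {\em Adv. Math.\/} {\bf 262} (2014), 261--312.

\bibitem{KS} M. Kontsevich and Y. Soibelman, Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, arXiv:1303.3253.

\bibitem{LS3} K. Lee and R. Schiffler, Positivity for cluster algebras of rank 3, {\em Publ. Res. Inst. Math. Sci.\/} {\bf 49} (2013), 601--649.

\bibitem{LS} K. Lee and R. Schiffler, Positivity for cluster algebras, {\em Ann. of Math.\/} {\bf 182} (2015), 73--125.

\bibitem{LP} F. Li and J. Pan, Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes, arXiv:2201.01440.

\bibitem{M} L. Mou, Scattering diagrams of quivers with potentials and mutations, arXiv:1910.13714.

\bibitem{Nag} K. Nagao, Donaldson--Thomas theory and cluster algebras, {\em Duke Math. J.\/} {\bf 162} (2013), 1313--1367.

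\bibitem{N} T. Nakanishi, {\em Cluster algebras and scattering diagrams}, MSJ Memoirs {\bf 41} (2023). Part II: arXiv:2103.16309. Part III: arXiv:2111.00800.

\bibitem{T} Q. Tang, Quantum Laurent positivity in rank three, arXiv:2609.30387.

\end{thebibliography}
\end{document}
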